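\documentclass[11pt]{article}

\usepackage{fullpage,times}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Training-based PTAS for \\ Online Stochastic Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Feldman, Henzinger, Korula, Mirrokni and Stein proved that dual prices
  learned once, from the first $\eps$ fraction of a randomly ordered packing
  instance, give a $(1-O(\eps))$-approximation with high probability. We give
  a short, self-contained proof of this theorem, for the same algorithm and
  under a weaker condition on the values. We keep the union bound over prices
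  used in earlier proofs, but need no complementary slackness, no
  general-position argument for the sample, no Bernstein inequality, and no
  estimate of the value of the learned allocation on the sample. The only
  property of the learned prices that we use is that moving one of them
  slightly does not improve the training objective.
\end{abstract}

\section{Introduction}

Many online allocation problems, among them routing, combinatorial auctions
and ad allocation, are packing linear programs (PLP) of the following form.
There are $m$ \emph{resources} with known capacities $c_j$, and a set $I$ of
$n$ \emph{agents}. On arrival, agent $i$ reveals a set $O_i$ of at most $q$
\emph{options}. Option $o$ is worth $w_{io}\ge 0$ and consumes $a_{ioj}\ge 0$
units of resource $j$. The algorithm irrevocably grants at most one option,
and aims for the largest total value within the capacities. In the
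\emph{random-order model} the instance is arbitrary, $n$ is known, and the
arrival order is uniformly random. We write $\opt$ for the value of the best
fractional offline allocation, and assume it is positive.

The \emph{Training-Based Primal-Dual} algorithm of Feldman, Henzinger, Korula,
Mirrokni and Stein~\cite{FHKMS} solves the dual LP on the first $\eps n$
agents and posts the solution as prices for the resources. Every later agent
receives the option she likes best at those prices. We prove the main theorem
of~\cite{FHKMS} in the following form.\footnote{As in~\cite{FHKMS}, we treat
  $\eps n$ as an integer. Otherwise, round $\eps$ up to a multiple of $1/n$.
  This preserves (1) and (2). It changes $\eps$ by a bounded factor, because
  (1) and $\opt\le n\max_{i,o}w_{io}$ force $\eps n\ge\ln(nq)$.}

\begin{theorem}\label{thm:main}
  Let $0<\eps\le 1/12$, and suppose that
  \[
    \text{\rm(1)}\quad \max_{i,o}\frac{w_{io}}{\opt}\le\frac{\eps}{\ln(nq)},
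    \qquad\qquad
    \text{\rm(2)}\quad \max_{i,o,j}\frac{a_{ioj}}{c_j}\le
    \frac{\eps^3}{(m+1)\ln(nq)}.
  \]
  With probability at least $1-2/(nq)$, the Training-Based Primal-Dual
  algorithm respects all capacities and obtains value at least
  $(1-12\eps)\opt$.
\end{theorem}

Theorem~1 of~\cite{FHKMS} has an extra factor $m+1$ in the denominator of~(1),
so it follows from this statement. We keep its convention that agents arriving
after the sample face no ties. Section~\ref{sec:ties} enforces the convention
on any input, at the cost of replacing $12$ by $13$.

\subsection{Comparison with Earlier Proofs}

The closest proofs are that of~\cite{FHKMS} and the independent one of
Agrawal, Wang and Ye~\cite{AWY}, whose guarantee is in expectation and does
not need~(1). Molinaro and Ravi~\cite{MR} give a modular account of the
argument. All three follow Devanur and Hayes~\cite{DH} in taking a union bound
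over prices, and so do we. We simplify the three steps around that union bound.

\medskip
\emph{Demand on the sample.} The earlier proofs apply complementary slackness
to an optimal primal solution for the sample. That solution is fractional, and
can differ from what the prices select. Indeed, some sample agents are
typically indifferent at the prices they themselves determine, even after a
random perturbation. The discrepancy is passed over in~\cite{FHKMS}, and is
bounded in~\cite{AWY,MR} by placing the input in general position. We never
introduce the primal solution. Raising one price slightly bounds the
\emph{smallest} possible demand of the sample, and lowering it bounds the
\emph{largest}. Both bounds hold with no error term, however many sample agents
are tied.

\medskip
\emph{Concentration.} The proof in~\cite{FHKMS} imports a Bernstein inequality
for sampling without replacement, and then solves for a load that also appears
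under a square root. We prove one linear inequality, directly from an
inequality of means. It supplies all three tail bounds that we need.

\medskip
\emph{Value.} The earlier proofs analyze the allocation that the prices would
induce on all of $I$, and subtract the part that falls in the sample. To do
this with high probability, \cite{FHKMS} uses a second concentration estimate
for every price vector. We compare the algorithm with one fixed optimal
solution on the agents outside the sample. Values then stay out of the union
bound, which is why $m+1$ disappears from~(1).

\subsection{Other Related Work}

The tools we use are classical. Lemma~\ref{lem:tail} is a Chernoff-type bound;
that such bounds hold without replacement is due to Hoeffding~\cite{Hoeffding}.
Lemma~\ref{lem:value} is Everett's Lagrangian argument~\cite{Everett}, versions
of which appear in~\cite{FHKMS,AWY,MR}. Lemma~\ref{lem:count} is the standard
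count of the faces of a hyperplane arrangement, and arrangements serve the same
purpose in~\cite{AWY}. Writing the dual as a function of the prices alone is
also standard; see, for example, Li and Ye~\cite{LY}.

Hsu et al.~\cite{HMRRV} and Teng and Wang~\cite{TW} analyze learned prices in
other sampling models, using VC dimension and pseudo-dimension. The latter also
reduce value to consumption by weak duality. Algorithms that keep adapting to
the input~\cite{KRTV,AD,GM}, or that replay such an algorithm on a
sample~\cite{FSW}, need capacities only logarithmic in $m$. Those results
concern different algorithms and do not imply Theorem~\ref{thm:main}. By
Proposition~\ref{prop:lower}, such small capacities do not suffice for the
algorithm studied here.

\section{The Training-based PTAS}\label{sec:ptas}

Rescale each resource so that $c_j=1$. The offline program and its dual are:

\medskip
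\noindent
\begin{minipage}[t]{0.48\textwidth}
  \centering\textbf{Primal-LP}
  \begin{align*}
    \max\ \textstyle\sum_{i,o} w_{io}x_{io}&\\
    \textstyle\sum_{o} x_{io}&\le 1 \quad(\forall i)\\
    \textstyle\sum_{i,o} a_{ioj}x_{io}&\le 1 \quad(\forall j)\\
    x&\ge 0
  \end{align*}
\end{minipage}\hfill
\begin{minipage}[t]{0.48\textwidth}
  \centering\textbf{Dual-LP}
  \begin{align*}
    \min\ \textstyle\sum_j\beta_j+\sum_i z_i&\\
    z_i+\textstyle\sum_j\beta_j a_{ioj}&\ge w_{io}\quad(\forall i,o)\\
    \beta,z&\ge 0
  \end{align*}
\end{minipage}

\bigskip
Give each agent an additional \emph{null} option, which has no value and
consumes nothing. At prices $\beta\ge0$, the \emph{gain} of option $o$ for
agent $i$ is $w_{io}-\sum_j\beta_j a_{ioj}$. Let $u_i(\beta)\ge0$ be her
largest gain, and let $D_i(\beta)$ be the set of options attaining it. With a
capacity factor $\rho\in[1/2,1]$, the algorithm of~\cite{FHKMS} is as follows.

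\begin{enumerate}
\item Observe the set $S$ of the first $\eps n$ agents, and allocate nothing to
  them. Let $T=I\setminus S$.
\item Compute any minimizer $\beta^*\ge0$ of
  \[
    F(\beta)=\eps\rho\sum_j\beta_j+\sum_{i\in S}u_i(\beta).
  \]
\item Give each agent $i\in T$ her option in $D_i(\beta^*)$. The no-ties
  convention says that this option is unique.
\end{enumerate}

Step 2 is the Dual-LP on $S$ with capacities $\eps\rho$, since the best choice
of $z_i$ is $u_i(\beta)$. In particular, the algorithm runs in polynomial time.
The factor $\rho$ is the reduction of capacities that~\cite{FHKMS} makes to
ensure feasibility. Theorem~\ref{thm:main} refers to $\rho=1-2\eps$. For
$\rho=1$, the same proof gives the same bound on the value, with loads at most
$1+2\eps$.

\subsection{Proof of Theorem~\ref{thm:main}}

The sample $S$ is a uniformly random subset of $I$ of size $\eps n\ge1$; note
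that $n\ge12$. For a vector $y$ indexed by agents and $U\subseteq I$, write
$y(U)=\sum_{i\in U}y_i$.

\begin{lemma}\label{lem:tail}
  Fix $b,t>0$, $y\in[0,b]^I$ and $|\lambda|\le1/2$. With probability at least
  $1-e^{-t}$,
  \[
    (\lambda-\lambda^2)\,y(S)\le\lambda\eps\,y(I)+bt .
  \]
\end{lemma}
\begin{proof}
  Scale so that $b=1$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, and
  $y_i^2\le y_i$, we have
  \[
    \E\,e^{(\lambda-\lambda^2)y(S)}
    \le\E\prod_{i\in S}(1+\lambda y_i)
    \le\Bigl(1+\frac{\lambda y(I)}{n}\Bigr)^{\eps n}
    \le e^{\lambda\eps y(I)} ,
  \]
  where the middle step is Maclaurin's inequality.\footnote{For
    $r_1,\dots,r_n\ge0$ with mean $\bar r$, the average of $\prod_{i\in S}r_i$
    over the sets $S$ of size $s$ is at most $\bar r^{\,s}$. To see this, take
    $r_i<\bar r<r_k$ and move them toward each other, keeping their sum fixed,
    until one equals $\bar r$. The average has the form $Ar_ir_k+B(r_i+r_k)+C$
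    with $A\ge0$, so it does not decrease. Repeat until all the numbers equal
    $\bar r$.} Now apply Markov's inequality.
\end{proof}

We apply this to the smallest and the largest demand that a set of agents can
have for a resource.

\begin{definition}\label{def:good}
  Given prices $\beta$, let
  \[
    C^-(j,U)=\sum_{i\in U}\min_{o\in D_i(\beta)}a_{ioj},
    \qquad
    C^+(j,U)=\sum_{i\in U}\max_{o\in D_i(\beta)}a_{ioj}.
  \]
  The sample $S$ is \emph{good for $\beta$} if, for every resource $j$,
  \[
    C^-(j,T)\le\frac1\eps\,C^-(j,S)+2\eps
    \qquad\text{and}\qquad
    C^+(j,T)\ge\frac{1-2\eps}{\eps}\,C^+(j,S)-2\eps .
  \]
\end{definition}

\begin{lemma}\label{lem:good}
  For fixed $\beta$, the sample fails to be good for $\beta$ with probability
  at most $2m\,(nq)^{-2m-2}$.
\end{lemma}
\begin{proof}
  In Lemma~\ref{lem:tail}, let $b$ be the right side of~(2) and let
  $t=2(m+1)\ln(nq)$, so that $bt=2\eps^3$. As $y(I)=y(S)+y(T)$, the conclusions
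  for $\lambda=-\eps$ and $\lambda=\eps$ read
  \[
    \eps^2y(T)\le\eps\,y(S)+2\eps^3
    \qquad\text{and}\qquad
    \eps^2y(T)\ge(\eps-2\eps^2)\,y(S)-2\eps^3 .
  \]
  For each $j$, apply the first to the summands of $C^-$ and the second to
  those of $C^+$, and divide by $\eps^2$.
\end{proof}

The next two statements are deterministic. Let $C(j)$ be the amount of resource
$j$ that the algorithm allocates, and let $W$ be the value it obtains. Agents
in $T$ have no ties, so $C(j)=C^-(j,T)=C^+(j,T)$ at the prices $\beta^*$.

\begin{proposition}\label{prop:load}
  If $S$ is good for $\beta^*$, then $C(j)\le\rho+2\eps$ for every $j$, and
  $C(j)\ge\rho-4\eps$ whenever $\beta^*_j>0$.
\end{proposition}
\begin{proof}
  After a small enough change in $\beta^*_j$, the best options of agent $i$
  still lie in $D_i(\beta^*)$. Hence raising $\beta^*_j$ by a small $\delta>0$
  changes $F$ by exactly $\delta(\eps\rho-C^-(j,S))$. Lowering it by $\delta$,
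  which is allowed if $\beta^*_j>0$, changes $F$ by exactly
  $\delta(C^+(j,S)-\eps\rho)$. Neither change can be negative. So
  $C^-(j,S)\le\eps\rho$, and $C^+(j,S)\ge\eps\rho$ if $\beta^*_j>0$. Substitute
  these bounds into Definition~\ref{def:good}.
\end{proof}

\begin{lemma}\label{lem:value}
  If $S$ is good for $\beta^*$, then every feasible solution $x$ of the
  Primal-LP satisfies
  \[
    W\ge(\rho-4\eps)\sum_{i\in T}\sum_o w_{io}x_{io}.
  \]
\end{lemma}
\begin{proof}
  The value of an option is its gain plus its price. Therefore
  \[
    W=\sum_{i\in T}u_i(\beta^*)+\sum_j\beta^*_jC(j)
    \ge(\rho-4\eps)\Bigl(\sum_{i\in T}u_i(\beta^*)+\sum_j\beta^*_j\Bigr)
    \ge(\rho-4\eps)\sum_{i\in T}\sum_o w_{io}x_{io}.
  \]
  The first inequality uses Proposition~\ref{prop:load} and $u_i\ge0$. For the
  second, multiply $w_{io}\le u_i(\beta^*)+\sum_j\beta^*_ja_{ioj}$ by $x_{io}$,
  sum over $i\in T$ and $o$, and use the constraints on $x$.
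\end{proof}

It remains to allow for the dependence of $\beta^*$ on $S$. Whether a sample is
good for $\beta$ depends on $\beta$ only through the \emph{profile}
$(D_i(\beta))_{i\in I}$, so we count profiles.

\begin{lemma}\label{lem:count}
  There are at most $2^{-m}(nq)^{2m}$ profiles.
\end{lemma}
\begin{proof}
  A profile is determined by the signs ($+$, $0$ or $-$) of
  $N\le n\binom{q+1}{2}\le nq^2$ affine functions of $\beta$, namely the
  differences between two gains of one agent. Let $f(N,m)$ be the largest
  number of sign patterns of $N$ affine functions on $\mathbb{R}^m$, so that
  $f(0,m)=f(N,0)=1$. Each pattern occupies a convex region. A new function
  splits a region only if it is nonconstant and its zero hyperplane meets the
  region, and then into at most three parts. Thus
  $f(N,m)\le f(N-1,m)+2f(N-1,m-1)$, and induction gives $f(N,m)\le(2N+1)^m$.
  Finally, $2N+1\le3nq^2\le(nq)^2/2$.
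\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lem:good} and~\ref{lem:count}, and since $2m\le2^m$, the
  sample is good for all prices simultaneously except with probability
  $(nq)^{-2}$.

  Fix an optimal solution $x$ of the Primal-LP before the order is drawn, and
  let $v_i=\sum_ow_{io}x_{io}$, so that $v(I)=\opt$. By~(1) we may apply
  Lemma~\ref{lem:tail} to $v$ with $\lambda=1/2$, $t=\ln(nq)$ and
  $bt=\eps\,\opt$. Except with probability $1/(nq)$, this gives
  $v(S)\le6\eps\,\opt$.

  Suppose both events occur, and recall that $\rho=1-2\eps$. The allocation is
  feasible by Proposition~\ref{prop:load}, and Lemma~\ref{lem:value} gives
  $W\ge(1-6\eps)\,v(T)\ge(1-6\eps)^2\opt\ge(1-12\eps)\opt$.
\end{proof}

\subsection{Ties and the Dependence on $m$}\label{sec:ties}

As in~\cite{DH,FHKMS}, a random perturbation enforces the no-ties convention.
Discard the non-null options of value zero, and multiply every remaining
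$w_{io}$ by an independent uniform factor from $[1-\eps,1]$. The prices
$\beta^*$ are computed without seeing the factors of the agents in $T$. Given
the order and $\beta^*$, the non-null gains of these agents are thus
independent and continuously distributed, so a tie in $T$ has probability zero.

Now condition on all the factors instead. The order is still uniform, so the
proof above applies to the perturbed instance, and we keep $x$ and $v$ from the
original one. Each perturbed value lies between $(1-\eps)w_{io}$ and $w_{io}$.
On the same two events, Lemma~\ref{lem:value} therefore shows that the true
value obtained is at least $(1-6\eps)(1-\eps)v(T)\ge(1-13\eps)\opt$.

\medskip
We end with an example, which is not needed for Theorem~\ref{thm:main}. It
shows that the prices can memorize the sample, so any analysis of this
algorithm must pay for their dimension, as ours does in Lemma~\ref{lem:count}.

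\begin{proposition}\label{prop:lower}
  Theorem~\ref{thm:main} becomes false if the factor $m+1$ in {\rm(2)} is
  replaced by any positive function that is $o(m/\ln m)$.
\end{proposition}
\begin{proof}
  Fix $\eps=1/12$, let $n=m$ be a large multiple of $12$, and put $s=\eps n$.
  Agent $i$ has one option, of value $1$, which uses $4/m$ of resource $i$ and
  $2/m$ of every other resource. Since $\opt\ge n/4$, both (1) and the
  weakened~(2) hold.

  Let $B=\sum_j\beta^*_j$. The price $m/(2(s+1))$ on each resource $j\in S$,
  and zero elsewhere, makes all gains in the sample zero. Comparing values of
  $F$ gives $B\le ms/(2(s+1))$. Also $\beta^*_j=0$ for $j\notin S$. Otherwise
  we could set this price to zero and add $\beta^*_j/(s+1)$ to each price
  indexed by $S$, which preserves all gains in the sample and lowers $B$.
  Every agent in $T$ thus faces the price $2B/m<1$ and is served. For every
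  arrival order, each load is at least $2(1-\eps)>1$.
\end{proof}

\section{Concluding Remarks}

The proof separates the roles of the two conditions. Condition~(2) alone makes
the learned prices, with high probability, feasible and nearly optimal for the
agents that follow the sample. Condition~(1) is used once, to show that the
sample holds little of one fixed optimal solution. We have not tried to
optimize the constants or the logarithmic factor in~(2).

\end{document}
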